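\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{MAINthm}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\NC}{\mathcal{N}}

\begin{document}

\title[Rational Ellipticity in Cohomogeneity Two]{A Homological Proof of Rational Ellipticity in Cohomogeneity Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed, simply-connected manifold of nonnegative sectional curvature is rationally elliptic if it carries an isometric action of cohomogeneity two. The known proofs of this theorem change the metric so as to put the orbit space in a standard form, and then apply Morse theory to a space of paths. We give a short proof with neither step. It rests on the Thom isomorphism and the exact sequence of the orbit strata. Curvature enters only through the Gauss-Bonnet inequality for the angles of the orbit space.
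\end{abstract}

\maketitle

\section{Introduction}

A closed, simply-connected manifold $M$ is \emph{rationally elliptic}, or simply \emph{elliptic}, when $\pi_*(M)\otimes\Q$ has finite dimension. Call a graded vector space $V$ \emph{polynomially bounded} if there are constants $C$ and $r$ with
\[
\sum_{i=0}^n \dim V_i\le C(n+1)^r \qquad (n\ge 0).
\]
Then $M$ is elliptic exactly when $H_*(\Omega M;\Q)$ is polynomially bounded \cite[\S 33]{FHT}. Simply-connected compact homogeneous spaces are elliptic, and Grove and Halperin \cite{GH} extended this to manifolds of cohomogeneity one. A conjecture attributed to Bott predicts that nonnegative curvature always implies ellipticity. Yeager \cite{Y} established the following case.

\begin{MAINthm}
Suppose that a compact, connected Lie group $G$ acts isometrically on a closed, simply-connected Riemannian manifold $M$ of nonnegative sectional curvature, and that $\dim M/G=2$. Then $M$ is rationally elliptic.
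\end{MAINthm}

Yeager's proof lists the possible orbit spaces. For most of them it lifts a metric of constant curvature to $M$, using a theorem of Mendes \cite{Me}, and bounds the homology of the homotopy fiber of an orbit by Morse theory. The others are treated by the theorem of Grove and Halperin. Grove, Wilking and Yeager \cite{GWY} extended the result to almost nonnegative curvature, again by a change of metric followed by Morse theory. Khalili Samani and Radeschi \cite{KR} recover it from a criterion involving topological entropy, after the same change of metric. The polar case with flat or spherical sections is due to Grove and Ziller \cite{GZ}.

We study the same homotopy fiber, but read its mod $2$ homology directly from the stratification of $M$. No metric is uniformized or lifted, no geodesics are counted, and the Grove-Halperin theorem is not used. There are two cases. If $M/G$ has at most two corners or cone points, then $M$ is a union of two disk bundles, and the exact sequence of a pair gives the bound. Otherwise $M/G$ is a polygon. Each edge defines an operator on the homology, each corner gives a braid relation, and the exact sequence of a triple shows that there are no other relations. The homology therefore grows like the reflection group of a spherical or Euclidean polygon.

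Several of the tools are borrowed. The operators are analogues of the push-pull operators of Bernstein-Gelfand-Gelfand \cite{BGG} and Demazure \cite{D}, and the algebra they generate appears in the work of Kostant and Kumar \cite{KK}. The proof of the braid relation combines the cycles of Bott and Samelson \cite{BS} with M\"unzner's homology computation for isoparametric hypersurfaces \cite{Mu2}. Our use of the strata is parallel to the decomposition of the classifying space of a Kac-Moody group (see \cite{Ki}). There the cells of the flag variety are known in advance; here we deduce the homology from the decomposition.

\section{Preliminaries}

Throughout, $M$ is closed and simply-connected, and $G$ is a compact, connected Lie group acting on it isometrically with cohomogeneity two. Homology has coefficients in $\Z_2$ unless others are shown.

\subsection{Homotopy Fibers}\label{Ss:FIBER}
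Fix $p\in M$. For $Y\subset M$, let $F(Y)$ be the space of paths in $M$ from $p$ to $Y$. This is the homotopy fiber of the inclusion of $Y$. It is connected when $Y$ is, and the endpoint map $F(Y)\to Y$ is a fibration with fiber $\Omega M$. Put
\[
h_*(Y)=H_*(F(Y)),\qquad h_*(Y,Y')=H_*(F(Y),F(Y')).
\]
These groups satisfy excision and have the usual exact sequences. An inclusion which is a homotopy equivalence induces an isomorphism on $h_*$. Since $F(M)$ is contractible,
\begin{equation}\label{E:POINT}
h_0(M)=\Z_2,\qquad h_n(M)=0\quad(n>0).
\end{equation}

Let $D(A)$ be a tubular neighborhood of a submanifold $A$. The fibration $F(D(A))\to D(A)$ is fiber homotopy equivalent to the pullback of $F(A)\to A$, and this pullback is a disk bundle over $F(A)$. So if $Y\subset M$ is a submanifold and $A\subset Y$ is a properly embedded submanifold of codimension $c$, there is a Thom isomorphism
\[
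h_n(Y,Y-A)\cong h_{n-c}(A).
\]

\subsection{Transfers}
Let $q:E\to B$ be a fiber bundle whose fibers are closed, connected $d$-manifolds. The transfer $q^!:H_n(B)\to H_{n+d}(E)$ is the map dual to integration over the fiber. Every class in $H_n(B)$ is represented by a map of a closed manifold $Z$ into $B$ \cite{T}, and $q^![Z]$ is represented by the bundle pulled back to $Z$. We use the following standard properties.
\begin{enumerate}
\item[(T1)] The transfer of a composite is the composite of the transfers. If $g:B'\to B$ is a map and $\tilde g:E'\to E$ is the induced map on the pullback $q':E'\to B'$, then $q^!g_*=\tilde g_*q'^!$.
\item[(T2)] If $f:E\to E'$ is a map over $B$ between two such bundles $q,q'$ with the same $d$, and $f$ has mod $2$ degree one on the fibers, then $f_*q^!=q'^!$.
\item[(T3)] For the boundary of a disk bundle, $q^!$ is the Thom isomorphism followed by the boundary map, and $\ker q_*=\operatorname{im}q^!$ (the Gysin sequence).
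\item[(T4)] If $B$ is connected and the class of a fiber is nonzero in $H_d(E)$, then $q_*$ is surjective and $q^!$ is injective.
\end{enumerate}
For (T4), choose $c\in H^d(E)$ with value $1$ on a fiber; then $q_*(c\cap q^!x)=x$ for all $x$.

\subsection{Double Disk Bundles}
The next lemma replaces the Grove-Halperin theorem.

\begin{lem}\label{L:DOUBLE}
Let $Y=D(A)\cup_E D(B)\subset M$ be a union of two disk bundles of rank at least $2$ along their common boundary $E$. If $h_*(Y)$ is polynomially bounded, so are $h_*(A)$, $h_*(B)$ and $h_*(E)$.
\end{lem}

\begin{proof}
Write $s_n(\,\cdot\,)=\sum_{i\le n}\dim h_i(\,\cdot\,)$, and let $c\ge2$ be the rank of $D(B)$. The pair $(Y,D(A))$ and the Thom isomorphism give an exact sequence
\[
h_{i+1-c}(B)\to h_i(A)\to h_i(Y).
\]
Hence $s_n(A)\le s_{n-1}(B)+s_n(Y)$, and likewise with $A$ and $B$ exchanged. By induction, $s_n(A)$ and $s_n(B)$ are at most $(n+1)s_n(Y)$. The Gysin sequence gives $s_n(E)\le 2s_n(A)$.
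\end{proof}

\subsection{Coxeter Groups}\label{Ss:COXETER}
Let $W$ be a Coxeter group with generators $s_e$ and length function $\ell$. Its \emph{nil-Coxeter algebra} $\NC$ is the $\Z_2$-algebra with generators $\partial_e$ and relations
\[
\partial_e^2=0,\qquad \partial_e\partial_f\partial_e\cdots=\partial_f\partial_e\partial_f\cdots .
\]
The second, the \emph{braid relation}, is imposed whenever $s_es_f$ has finite order $m\geq 2$, and has $m$ factors on each side.

By Tits' word theorem \cite[Theorem 3.3.1]{BB}, braid relations connect any two reduced words for the same element, and turn any other word into one with two equal adjacent letters. So $\NC$ has a basis $\{\partial_w\}_{w\in W}$ given by reduced words, and $\partial_e\NC$ is spanned by the $\partial_w$ with $\ell(s_ew)<\ell(w)$. This inequality holds for every $e$ only if $W$ is finite and $w$ is its longest element $w_0$ \cite[Proposition 2.3.1]{BB}. Thus
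\begin{equation}\label{E:SOCLE}
\bigcap_e\partial_e\NC=
\begin{cases}
\Z_2\,\partial_{w_0}&\text{if $W$ is finite,}\\
0&\text{if $W$ is infinite.}
\end{cases}
\end{equation}

\section{Two-Dimensional Orbit Spaces}

Put $X=M/G$, and let $M_0$ be the union of the principal orbits. We start from a classical description of $X$ \cite[II.6.3, IV.3.12, IV.8.6]{Br}.

\begin{thm}\label{T:BREDON}
If there are no singular orbits, then $X$ is a $2$-sphere, and the slice representation at an exceptional orbit is a finite group of rotations of $\R^2$. If there are singular orbits, then $X$ is a disk whose interior consists of the principal orbits and whose boundary consists of the singular ones.
\end{thm}

\subsection{Empty Boundary}\label{Ss:EMPTY}
In the first case there are at most two exceptional orbits. Indeed, suppose there are $r$ of them, with rotation groups of orders $p_i\ge2$. Then $M_0$ fibers over the $r$-punctured sphere with connected fibers. A meridian of the $i$-th exceptional orbit winds $p_i$ times around the $i$-th puncture. So $\pi_1(M)$ maps onto
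\[
\langle x_1,\dots,x_r\mid x_1^{p_1},\dots,x_r^{p_r},\ x_1\cdots x_r\rangle .
\]
For $r\ge3$ this group maps onto a triangle group, and is therefore nontrivial.

\subsection{Non-Empty Boundary}\label{Ss:BOUNDARY}
Let $G/K$ be a singular orbit, lying over $v\in\partial X$. The group $K$ acts with cohomogeneity one on the unit sphere $S$ of the slice. Choose a shortest arc in $S$ between the two singular orbits. Let $K_e$ and $K_f$ be the isotropy groups at its ends, and $H$ the one in its interior. Then
\begin{equation}\label{E:SLICE}
S=D(K/K_e)\cup_{K/H}D(K/K_f).
\end{equation}
The spaces $K_e/H$ and $K_f/H$ are spheres, of dimensions $d_e,d_f\ge1$. Hence $K/H$ is connected. Put $d_v=\dim K/H=\dim S-1$.

The hypersurface $K/H\subset S$ has constant principal curvatures; let $m_v$ be the number of distinct ones. By M\"unzner \cite{Mu1}, the interval $S/K$ has length $\pi/m_v$, and the multiplicities of the principal curvatures are alternately $d_e$ and $d_f$, with $d_e=d_f$ when $m_v$ is odd. So
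\begin{equation}\label{E:DIM}
d_v=d_e+d_f+d_e+\cdots=d_f+d_e+d_f+\cdots\qquad(m_v\text{ terms}).
\end{equation}

We call $v$ a \emph{corner} if $m_v\ge2$. There are finitely many corners, and the components of their complement in $\partial X$ are the \emph{edges}. The orbit type is constant on each edge. The preimage $M_e$ of an edge $e$ is a submanifold of codimension $d_e+1$, and the orbit $M_v$ over a corner has codimension $d_v+2$. At a corner, the letters $e$ and $f$ in \eqref{E:SLICE} will denote the two adjacent edges.

\subsection{Nonnegative Curvature}
Suppose that $X$ has at least three corners. Let $W$ be the Coxeter group with a generator $s_e$ for each edge and the relation $(s_es_f)^{m_v}=1$ for each corner $v$ between edges $e$ and $f$. The following lemma is our only use of curvature.

\begin{lem}\label{L:GROWTH}
If $M$ has nonnegative curvature, then the number of $w\in W$ with $\ell(w)\le n$ grows at most quadratically in $n$.
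\end{lem}

\begin{proof}
In cohomogeneity two, $X$ is a Riemannian orbifold \cite{LT}. Its edges are geodesics, its angles are $\pi/m_v$, and its curvature is nonnegative by O'Neill's formula. The Gauss-Bonnet theorem gives
\[
\sum_v\Big(\pi-\frac{\pi}{m_v}\Big)\le2\pi .
\]
So the angles of $X$ are those of a spherical triangle, a Euclidean triangle or a rectangle. As $W$ is the reflection group of that polygon, it is finite or contains $\Z^2$ with finite index.
\end{proof}

\section{Main Theorem}

We first reduce the theorem to a bound on $h_*(Q)$ for one orbit $Q$, and then prove that bound in each of the two cases.

\subsection{Reduction to the Homotopy Fiber}
Reductions of this kind occur in all the earlier proofs. The passage to $SU(r)$ below is attributed in \cite{Y} to Grove and Ziller. The first two paragraphs of the proof are a direct version, for group actions, of arguments in \cite{RK} and \cite[\S3]{KR}.

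\begin{lem}\label{L:REDUCTION}
If $h_*(Q)$ is polynomially bounded for some principal or exceptional orbit $Q$, then $M$ is elliptic.
\end{lem}

\begin{proof}
Write $Q=G/H$, let $N$ be the normalizer of the identity component $H^0$, and let $N^0$ be the identity component of $N$. We claim that $H\subset N^0$. Remove the strata of codimension at least $3$ from $M$. What remains is a simply-connected manifold $M'$ containing $Q$. For $x\in M'$, let $J_x$ be the identity component of the kernel of the slice representation at $x$. The group $G_x$ acts on the slice through a subgroup of $O(2)$, in which nonzero vectors of $\R^2$ have finite stabilizers. Hence $J_y=gJ_xg^{-1}$ at every point $y=[g,u]$ of a tube about $Gx$. Also $J_x=H^0$ at the point $x\in Q$ with $G_x=H$. So $x\mapsto J_x$ is a continuous equivariant map from $M'$ to $G/N$, the space of conjugates of $H^0$. It lifts to the covering $G/N^0$, and the lift is equivariant because $G$ is connected. The claim follows.

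Thus the deck transformations of $G/H^0\to G/H$, which are right translations by elements of $H$, are homotopic to the identity. So this finite covering is a rational homology equivalence. Let $\tilde F$ be the homotopy fiber of $G/H^0\to M$. The fibrations $\tilde F\to G/H^0$ and $F(Q)\to G/H$ are pulled back from the simply-connected space $M$, so their Serre spectral sequences have constant coefficients. Comparing them gives $H_*(\tilde F;\Q)\cong H_*(F(Q);\Q)$. The integral homology of $F(Q)$ is finitely generated in each degree, so its rational Betti numbers do not exceed its mod $2$ Betti numbers. Hence $H_*(\tilde F;\Q)$ is polynomially bounded.

Embed $G$ in some $SU(r)$ and put $P=SU(r)\times_GM$. This is a bundle over $SU(r)/G$ with fiber $M$. So $P$ is simply-connected, and it is elliptic if and only if $M$ is. The map $SU(r)/H^0\to P$ is a map of bundles over $SU(r)/G$ which restricts to $G/H^0\to M$ on the fibers, so its homotopy fiber is again $\tilde F$. We obtain a principal fibration
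\[
\Omega(SU(r)/H^0)\to\Omega P\to\tilde F .
\]
Since $SU(r)/H^0$ is simply-connected and elliptic, the fiber is connected and has polynomially bounded rational homology. By the Serre spectral sequence, $H_*(\Omega P;\Q)$ is polynomially bounded.
\end{proof}

\subsection{At Most Two Corners}
Suppose that $X$ is a sphere, or a disk with at most two corners. By Section~\ref{Ss:EMPTY}, we can choose two points $a,b\in X$ which include all the exceptional orbits or corners. If $X$ is a disk, choose both on $\partial X$. Let $A$ and $B$ be the orbits over them.

The complement of small balls about $a$ and $b$ is the product of a circle or an arc with $[0,1]$, and the orbit type is constant in the $[0,1]$ direction. By Palais' covering homotopy theorem \cite[II.7.1]{Br}, its preimage is likewise a product with $[0,1]$. Hence $M=D(A)\cup_ED(B)$, where $E=\partial D(A)$. By \eqref{E:POINT} and Lemma~\ref{L:DOUBLE}, $h_*(A)$ and $h_*(E)$ are polynomially bounded.

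If $X$ is a sphere, Lemma~\ref{L:REDUCTION} applies to $A$. If $X$ is a disk, then \eqref{E:SLICE} gives
\[
E=G\times_KS=D(G/K_e)\cup_{G/H}D(G/K_f).
\]
A second application of Lemma~\ref{L:DOUBLE} shows that $h_*(G/H)$ is polynomially bounded, and Lemma~\ref{L:REDUCTION} applies to $G/H$.

\subsection{At Least Three Corners}
Let $\sigma$ stand for an edge or a corner, and put
\[
V=h_*(M_0),\qquad V^\sigma=h_*(M_\sigma).
\]
Each stratum is a bundle over a contractible base with orbits as fibers, so these groups can be computed from any single orbit in the stratum. In particular, $V=h_*(Q)$ for a principal orbit $Q$.

The normal sphere bundle of $M_e$ is homotopy equivalent to $M_0$. Its projection and transfer give maps
\[
\rho_e:V_n\to V^e_n,\qquad \tau_e:V^e_n\to V_{n+d_e}.
\]
They too can be computed near any one orbit of $M_e$.

At a corner $v$, the boundary $G\times_KS$ of a tube about $M_v=G/K$ contains the orbits $G/H$, $G/K_e$ and $G/K_f$. Pull the bundles $G/H\to G/K_e\to G/K$ back to $F_v=F(M_v)$. We obtain bundles
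\[
F\to F_e\to F_v
\]
with fibers $K_e/H$ and $K/K_e$, and similarly for $f$. By Section~\ref{Ss:FIBER}, these three spaces have homology $V$, $V^e$ and $V^v$, and $F\to F_e$ has projection $\rho_e$ and transfer $\tau_e$. Let $\rho_v$ and $\tau_v$ be the projection and transfer of $F\to F_v$, and let $\tau_{ve}$ be the transfer of $F_e\to F_v$. Then $\tau_v=\tau_e\tau_{ve}$. Finally, define operators of degree $d_\sigma$ on $V$ by
\[
\partial_\sigma=\tau_\sigma\rho_\sigma .
\]

\subsubsection{The Exact Sequence}

\begin{lem}\label{L:EXACT}
For $n\ge1$ there is an exact sequence
\[
\bigoplus_vV^v_{n-d_v}\xrightarrow{\ \alpha\ }\bigoplus_eV^e_{n-d_e}\xrightarrow{\ \beta\ }V_n\longrightarrow\bigoplus_vV^v_{n-1-d_v}\xrightarrow{\ \alpha\ }\bigoplus_eV^e_{n-1-d_e}.
\]
Here $\beta=\sum_e\tau_e$. The $(v,e)$ component of $\alpha$ is $\tau_{ve}$ if $v$ is an end of $e$, and is zero otherwise.
\end{lem}

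\begin{proof}
Let $M_1=M-\bigcup_vM_v$. The Thom isomorphism and \eqref{E:POINT} give
\begin{gather*}
h_{n+2}(M,M_1)=\bigoplus_vV^v_{n-d_v},\qquad h_{n+1}(M_1,M_0)=\bigoplus_eV^e_{n-d_e},\\
h_{n+1}(M,M_0)=V_n .
\end{gather*}
The sequence is that of the triple $(M,M_1,M_0)$, and (T3) identifies $\beta$. To find $\alpha$, represent a class in $V^v$ by $Z\to F_v$. The corresponding class in $h_*(M,M_1)$ is the normal disk bundle pulled back to $Z$, and its boundary is the associated bundle with fiber $S$. The Thom isomorphism for $M_e$ intersects this cycle with $M_e$. If $v$ is an end of $e$, then $S$ meets $M_e$ transversally in $K/K_e$, and we obtain $\tau_{ve}[Z]$. Otherwise the intersection is empty.
\end{proof}

\subsubsection{The Braid Relation}
For a corner $v$ between edges $e$ and $f$, let
\[
b_{ve}=\partial_f\partial_e\partial_f\cdots\qquad(m_v-1\text{ factors}).
\]

\begin{lem}\label{L:BRAID}
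We have $\rho_e\,b_{ve}=\tau_{ve}\,\rho_v$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the space of sequences $(x_0,\dots,x_{m_v-1})$ in $F$ whose consecutive terms have the same image alternately in $F_e$ and in $F_f$, the last two in $F_f$. Let $q:\Gamma\to F$ send a sequence to $x_0$, and let $\epsilon:\Gamma\to F_e$ send it to the image of its last term. Then $q$ is an iterated sphere bundle, and $\rho_eb_{ve}=\epsilon_*q^!$ by (T1). The map
\[
(q,\epsilon):\Gamma\to F\times_{F_v}F_e
\]
is a map of bundles over $F$. By \eqref{E:DIM}, both have fibers of dimension $d_v-d_e$. By (T1) and (T2), it suffices to show that this map has mod $2$ degree one on the fibers.

For this we restrict to one point of $F_v$, so that $F$, $F_e$ and $F_f$ become $K/H$, $K/K_e$ and $K/K_f$. We keep the same names for the projections and transfers. The fundamental class of a fiber of $q$ maps to
\[
\rho_eb_{ve}[\mathrm{pt}]=(\rho_e\tau_f)(\rho_f\tau_e)\cdots[\mathrm{pt}]\in H_{d_v-d_e}(K/K_e),
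\]
and we must show that this class is nonzero. By \eqref{E:SLICE} and (T3), the pair $(S,D(K/K_e))$ has the exact sequence
\[
H_{j+1}(S)\to H_{j-d_f}(K/K_f)\xrightarrow{\ \rho_e\tau_f\ }H_j(K/K_e).
\]
Since $\dim S=d_v+1$, the map $\rho_e\tau_f$ is injective for $0\le j<d_v$. The same holds for $\rho_f\tau_e$. Each factor in the product above lands in a degree less than $d_v$, so the class is nonzero.
\end{proof}

Applying $\tau_e$, and then exchanging $e$ and $f$, we find
\begin{equation}\label{E:BRAID}
\partial_eb_{ve}=\partial_v=\partial_fb_{vf}.
\end{equation}
Also $\partial_e^2=0$, because $\rho_e\tau_e=0$ by (T3). So $V$ is a graded module over the nil-Coxeter algebra $\NC$ of $W$, where $\deg\partial_e=d_e$. From now on we also regard $b_{ve}$ and $\partial_v$ as elements of $\NC$, where \eqref{E:BRAID} is a defining relation. Each $\partial_\sigma$ is given by a reduced word, so it is nonzero in $\NC$.

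\subsubsection{Freeness}

\begin{thm}\label{T:FREE}
The $\NC$-module $V$ is free, with at most one generator in each degree.
\end{thm}

\begin{proof}
Let $U$ be a graded complement to $\sum_e\partial_eV$ in $V$. Then $U_0$ is spanned by the class $1$ of a point, and the action map $\phi:\NC\otimes U\to V$ is surjective. We show by induction that it is injective. This is clear in degree $0$. Assume it in degrees less than $n$, and identify $\NC\otimes U$ with $V$ in those degrees.

First we observe that
\begin{equation}\label{E:ONTO}
\rho_\sigma\text{ is surjective in degrees}\le n-d_\sigma .
\end{equation}
If $d_\sigma\ge n$, only degree $0$ is in question, and the spaces are connected. If $d_\sigma<n$, then $\partial_\sigma1\ne0$ by the induction hypothesis. But $\partial_\sigma1$ is the class of a fiber of $F\to F_\sigma$, so (T4) applies.

Now let $x\in\ker\phi$ have degree $n$. By the choice of $U$, we can write $x=\sum_e\partial_ey_e$ with $y_e\in V_{n-d_e}$. The equation $\phi(x)=0$ says that $(\rho_ey_e)_e\in\ker\beta$. By Lemma~\ref{L:EXACT} and \eqref{E:ONTO}, there are $z_v\in V_{n-d_v}$ with
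\[
\rho_ey_e=\sum_{v\in\bar e}\tau_{ve}\rho_vz_v=\rho_e\sum_{v\in\bar e}b_{ve}z_v .
\]
Here the sums run over the two ends of $e$, and the second equality is Lemma~\ref{L:BRAID}. By (T3) and \eqref{E:ONTO}, $\ker\rho_e=\operatorname{im}\tau_e=\partial_eV$ in degree $n-d_e$. So
\[
y_e=\sum_{v\in\bar e}b_{ve}z_v+\partial_et_e
\]
for some $t_e$. This equation has degree less than $n$, so it holds in $\NC\otimes U$. Multiply it there by $\partial_e$ and sum over $e$. Since each corner lies on two edges, \eqref{E:BRAID} gives
\[
x=\sum_e\sum_{v\in\bar e}\partial_vz_v=2\sum_v\partial_vz_v=0 .
\]
Thus $V=\NC\otimes U$.

It remains to count the generators. We now know that $\partial_\sigma1\ne0$ for every $\sigma$. By (T4), each $\rho_\sigma$ is surjective and each $\tau_\sigma$ is injective. Hence $\operatorname{im}\beta=\sum_e\partial_eV$, and for $n\ge1$ Lemma~\ref{L:EXACT} identifies $U_n$ with the kernel of $\alpha$ on $\bigoplus_vV^v_{n-1-d_v}$.

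Let $(\xi_v)$ lie in this kernel. If an edge $e$ has ends $v$ and $v'$, then $\tau_{ve}\xi_v=\tau_{v'e}\xi_{v'}$. Applying $\tau_e$ gives $\tau_v\xi_v=\tau_{v'}\xi_{v'}\in\partial_eV$. Going around $\partial X$, we see that the $\tau_v\xi_v$ are all equal to one element of $V_{n-1}$, which lies in every $\partial_eV$. This element determines $(\xi_v)$. So $U_n$ embeds in the degree $n-1$ part of
\[
\bigcap_e\partial_eV=\Big(\bigcap_e\partial_e\NC\Big)\otimes U .
\]
By \eqref{E:SOCLE}, $U_n=0$ if $W$ is infinite. If $W$ is finite, then $\dim U_n\le\dim U_{n-1-D}$, where $D=\deg\partial_{w_0}$. In both cases $\dim U_n\le1$.
\end{proof}

Since every $d_e\ge1$, we have $\deg\partial_w\ge\ell(w)$. Theorem~\ref{T:FREE} therefore gives
\[
\sum_{i=0}^n\dim V_i\le(n+1)\cdot\#\{w\in W:\ell(w)\le n\}.
\]
By Lemma~\ref{L:GROWTH}, $V=h_*(Q)$ is polynomially bounded, and by Lemma~\ref{L:REDUCTION}, $M$ is elliptic. This proves the Main Theorem. \qed

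\begin{thebibliography}{99}

\bibitem{BGG} I. N. Bernstein, I. M. Gelfand and S. I. Gelfand, \emph{Schubert cells and cohomology of the spaces $G/P$}, Russian Math. Surveys \textbf{28} (1973), no.~3, 1--26.

\bibitem{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter Groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{BS} R. Bott and H. Samelson, \emph{Applications of the theory of Morse to symmetric spaces}, Amer. J. Math. \textbf{80} (1958), 964--1029.

\bibitem{Br} G. E. Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem{D} M. Demazure, \emph{D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 53--88.

\bibitem{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational Homotopy Theory}, Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem{GH} K. Grove and S. Halperin, \emph{Dupin hypersurfaces, group actions and the double mapping cylinder}, J. Differential Geom. \textbf{26} (1987), 429--459.

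\bibitem{GWY} K. Grove, B. Wilking and J. Yeager, \emph{Almost non-negative curvature and rational ellipticity in cohomogeneity two}, with an appendix by S. Halperin, Ann. Inst. Fourier \textbf{69} (2019), 2921--2939.

\bibitem{GZ} K. Grove and W. Ziller, \emph{Polar manifolds and actions}, J. Fixed Point Theory Appl. \textbf{11} (2012), 279--313.

\bibitem{KR} E. Khalili Samani and M. Radeschi, \emph{Rational ellipticity of $G$-manifolds from their quotients}, arXiv:2312.08202.

\bibitem{Ki} N. Kitchloo, \emph{On the topology of Kac-Moody groups}, arXiv:0810.0851.

\bibitem{KK} B. Kostant and S. Kumar, \emph{The nil Hecke ring and cohomology of $G/P$ for a Kac-Moody group $G$}, Adv. Math. \textbf{62} (1986), 187--237.

\bibitem{LT} A. Lytchak and G. Thorbergsson, \emph{Curvature explosion in quotients and applications}, J. Differential Geom. \textbf{85} (2010), 117--139.

\bibitem{Me} R. Mendes, \emph{Extending tensors on polar manifolds}, Math. Ann. \textbf{365} (2016), 1409--1424.

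\bibitem{Mu1} H. F. M\"unzner, \emph{Isoparametrische Hyperfl\"achen in Sph\"aren}, Math. Ann. \textbf{251} (1980), 57--71.

\bibitem{Mu2} H. F. M\"unzner, \emph{Isoparametrische Hyperfl\"achen in Sph\"aren II}, Math. Ann. \textbf{256} (1981), 215--232.

\bibitem{RK} M. Radeschi and E. Khalili Samani, \emph{On the topology of leaves of singular Riemannian foliations}, arXiv:2203.15910.

\bibitem{T} R. Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. \textbf{28} (1954), 17--86.

\bibitem{Y} J. E. Yeager, \emph{Rational ellipticity in cohomogeneity two}, arXiv:1309.5509.

\end{thebibliography}

\end{document}
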